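\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\newcommand{\bmat}{\left[\begin{matrix}}
\newcommand{\emat}{\end{matrix}\right]}
\newcommand{\bsmat}{\left[\begin{smallmatrix}}
\newcommand{\esmat}{\end{smallmatrix}\right]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
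\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Geometric lifts of reducible representations]{Geometric lifts of reducible Galois representations over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an upper-triangular mod $p$ Galois representation of a CM field, of any dimension $n$, has an irreducible geometric lift with distinct Hodge--Tate weights over a solvable CM extension which preserves the unipotent part of its image. We assume that $p\nmid 2n$ and impose a condition on $p$-th roots of unity, but require no self-duality, multiplicity or local hypothesis. If the diagonal characters are anticyclotomic, a local condition makes the base change unnecessary. In dimension two over an imaginary quadratic field the lifts then come from cuspforms of weight $2$. We also exhibit an obstruction, involving two primes at once, which shows that without a local condition there may be no conjugate self-dual lift.
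\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ramakrishna \cite{Ram} it has been known that odd mod $p$ Galois representations of totally real fields tend to have geometric lifts. This was extended to reducible representations by Hamblen and Ramakrishna \cite{HR} and to general reductive groups by Fakhruddin, Khare and Patrikis \cite{FKP1}, \cite{FKP2}. Over a CM field $F$, with totally real subfield $F^+$, these methods apply to an $n$-dimensional representation only when it is essentially conjugate self-dual. In the absence of this symmetry the space of lifts with fixed determinant and fixed distinct Hodge--Tate weights has expected dimension $-(n-1)[F^+:\bfQ]$, and allowing more ramification does not change this number. In this paper we show that upper-triangular representations have geometric lifts nevertheless.

The question arises from the work of Berger and Klosin \cite{BK1}. For $F$ imaginary quadratic and $\chi_0$ anticyclotomic they study a non-split representation
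\begin{equation}\label{rho0}
\rho_0=\bmat 1&*\\0&\chi_0\emat .
\end{equation}
Their conditions on class groups force the extension class $*$ to be unique, and an Eisenstein congruence then shows that $\rho_0$ comes from a cuspform. In \cite{BK2} they drop the uniqueness and prove that the relevant Selmer group has a basis of modular classes. They also point out that at a fixed level and weight not every class can be modular. For $\chi_0\neq 1$ the representation (\ref{rho0}) is not conjugate self-dual, because its conjugate dual is an extension in the opposite order.

Much has since been proved about modularity over such fields, notably for elliptic curves (\cite{CN}, \cite{OA}). Less is known about lifting a given residual representation. Allen, Khare and Thorne \cite{AKT} treat representations with values in $\GL_2(\bfF_p)$, $p\leq 5$, by finding elliptic curves. Qian \cite{Qian} works in any dimension, but over a CM extension supplied by a theorem of Moret-Bailly, which need not be solvable.

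To state our results, write $c$ for complex conjugation. Call a $p$-adic representation \emph{regular geometric} if it is finitely ramified and de Rham above $p$, with distinct Hodge--Tate weights for each embedding.

\begin{thm}\label{main}
Let $F$ be a CM field, let $n\geq 2$ and let $p\nmid 2n$ be a prime. Let $\rho_0:G_F\to\GL_n(\ov{\bfF}_p)$ be a continuous upper-triangular representation with diagonal characters $\chi_1,\dots,\chi_n$. Let $F_1/F$ be the extension cut out by the characters $(\chi_i/\chi_j)(\chi_i/\chi_j)^c$, and assume that $[F_1(\mu_p):F_1]>2$. Then there is a solvable CM extension $F'/F$ such that
\begin{enumerate}
\item the index of $\rho_0(G_{F'})$ in $\rho_0(G_F)$ is prime to $p$;
\item $\rho_0|_{G_{F'}}$ has a regular geometric lift $\rho:G_{F'}\to\GL_n(\ov{\bfZ}_p)$, and the Zariski closure of the image of $\rho$ contains $\SL_n$.
\end{enumerate}
\end{thm}

Here and below a lift reduces to $\rho_0$ itself, not just to its semisimplification, and (1) says that the base change loses none of the unipotent part of the image. The $\chi_i$ need not be distinct. For example, the theorem applies to every representation whose image is a $p$-group, as soon as $p\nmid 2n$ and $[F(\mu_p):F]>2$.

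Theorem \ref{main} is deduced from Theorem \ref{nobc}, which gives $F'=F$ when the $\chi_i$ are anticyclotomic and $\rho_0$ satisfies a local condition (Definition \ref{onesided}). In the setting of \cite{BK1} it has the following consequence.

\begin{thm}\label{iq}
Let $F$ be an imaginary quadratic field in which $p\geq5$ splits. Let $\rho_0:G_F\to\GL_2(\ov{\bfF}_p)$ be continuous of the form \textup{(\ref{rho0})} with $\chi_0\chi_0^c=1$. Assume that for every prime $\fq$ such that $\fq\mid p$ or $p\mid\#\rho_0(I_\fq)$, one has $\fq\neq\ov{\fq}$ and $\rho_0$ is split at one of $\fq$, $\ov{\fq}$. Then $\rho_0$ is the reduction of a lattice in the Galois representation of a weight $2$ cuspform on $\GL_2(\bfA_F)$, twisted by an algebraic Hecke character.
\end{thm}

The residual representations deformed in \cite{BK1} satisfy the local assumption. We need no hypothesis on class groups or $L$-values, the class $*$ may have coefficients in any finite field, and $\chi_0$ may be trivial. The level of the cuspform is not controlled.

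Our lifts are conjugate self-dual although $\rho_0$ is not. This is possible because a residually reducible representation has several stable lattices (as exploited by Ribet \cite{Rib}), which a self-duality can interchange (as in the work of Bella\"iche and Chenevier \cite{BC}). We start from a pair of mutually dual lattices and prescribe the reductions of both. This gives a homomorphism from $G_{F^+}$ to a finite quotient of the stabilizer of the pair, and the problem of lifting it has expected dimension zero. We solve that problem by adapting known techniques: the doubling method of Khare, Larsen and Ramakrishna \cite{KLR} (in the pigeonhole form which goes back to Shafarevich and Neukirch, cf.\ \cite{NSW}, Chapter IX), the trivial primes of \cite{HR}, and the relative Selmer groups of \cite{FKP1}. Lifts of a prescribed representation modulo $p^m$ with large residual image were constructed in \cite{KR}. We give the arguments in full, since we prescribe more than the reduction modulo the maximal ideal and our adjoint representation may have invariants.

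A local assumption is unavoidable for lifts of this kind.

\begin{thm}\label{neg}
Let $F$, $p$ and $\chi_0$ be as in Theorem \ref{iq}. There is a representation $\rho_0$ of the form \textup{(\ref{rho0})}, split at both primes above $p$, which has no lift $\rho$ to $\ov{\bfZ}_p$ such that $\rho^c$ is isomorphic over $\ov{\bfQ}_p$ to a twist of $\rho$.
\end{thm}

The reason is that certain primes determine the distance between the two lattices, and two of them can give different answers (Proposition \ref{dist}).

These results fall short of a full analogue of Serre's conjecture for reducible representations. When the ratios $\chi_i/\chi_j$ are not anticyclotomic we obtain lifts only after a base change. We prove modularity only for $n=2$ (Theorems \ref{iq} and \ref{mod2}), and we prove no $R=T$ theorem.

\section{Notation and terminology}

\subsection{Galois groups}
Throughout, $F$ is a totally imaginary quadratic extension of a totally real field $F^+$, $n\geq2$, and $p\nmid 2n$. We put $G=G_{F^+}$ and fix a complex conjugation $c\in G$. For a representation $\rho$ of $G_F$ we set $\rho^c(g)=\rho(cgc)$. A character $\chi$ of $G_F$ is \emph{anticyclotomic} if $\chi\chi^c=1$. We write $D_v\supset I_v$ for decomposition and inertia groups at a place $v$, $q_v$ for the norm of $v$, $\epsilon$ for the cyclotomic character and $\omega$ for its reduction. If $v\nmid p$, then $\phi_v\in D_v$ denotes an arithmetic Frobenius element and $\tau_v\in I_v$ an element generating the maximal pro-$p$ quotient of $I_v$. When $v$ is produced by the Chebotarev Density Theorem, we choose $D_v$ and $\phi_v$ so that $\phi_v$ lies in the prescribed open subset of $G$. All homomorphisms and cochains are continuous.

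\subsection{Coefficients}
Let $\Oo$ be the ring of integers of a finite extension $E$ of $\bfQ_p$, with uniformizer $\varpi$, valuation $\val$ satisfying $\val(\varpi)=1$, and residue field $\bfF$. We assume that $\#\bfF>3n$. Teichm\"uller lifts are written $[\,\cdot\,]$, and $\langle x\rangle=x/[\ov{x}]$ for $x\in\Oo^\times$. Put $K_k=\ker(\SL_n(\Oo)\to\SL_n(\Oo/\varpi^k))$, $\fg_k=\mathfrak{sl}_n(\Oo/\varpi^k)$ and $\fg=\fg_1$. The trace form on $\fg_k$ is perfect. The elementary matrices are denoted by $E_{ij}$. Finally,
$$\mG=\GL_n\rtimes\{1,\jmath\},\qquad \jmath g\jmath^{-1}=\theta(g):={}^tg^{-1}.$$

\subsection{Galois cohomology}\label{coh}
Let $A$ be a finite $G$-module of $p$-power order and $A^*=\Hom(A,\mu_{p^\infty})$. Let $L_v\subset H^1(D_v,A)$ be subgroups, almost all equal to the unramified subgroup. Write $\Sel\subset H^1(G,A)$ for the Selmer group they define, and $\Sel^*\subset H^1(G,A^*)$ for the one defined by their annihilators. We use the following consequences of Poitou--Tate duality (\cite{NSW}, Chapter VIII).
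\begin{itemize}
\item[(PT1)] If $H^1(G,A^*)\to\prod_vH^1(D_v,A^*)$ is injective, then so is $H^2(G,A)\to\prod_vH^2(D_v,A)$.
\item[(PT2)] An element of $\bigoplus_vH^1(D_v,A)/L_v$ comes from $H^1(G,A)$ if and only if it is orthogonal to $\Sel^*$.
\item[(PT3)] With the product taken over all places,
$$\frac{\#\Sel}{\#\Sel^*}=\frac{\#H^0(G,A)}{\#H^0(G,A^*)}\prod_v\frac{\#L_v}{\#H^0(D_v,A)}.$$
\end{itemize}

\subsection{Local lifting rings}\label{locrings}
For a finite place $v$ of $F^+$ put
$$d_v=\begin{cases} n^2-1& v\nmid p,\\ n^2-1+[F^+_v:\bfQ_p]\,n(n-1)/2& v\mid p.\end{cases}$$
Given $y:D_v\to\mG(\Oo)$, let $R_y$ be the universal ring of those lifts of $y \bmod\varpi$ which agree with $y$ modulo $\SL_n$. We call $(X,y)$ a \emph{smooth pair} if $X\subset\Spec R_y$ is a closed subscheme, stable under conjugation by $K_1$, and $y$ is a regular point of $X[1/p]$ at which the dimension is $d_v$.

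Suppose that $y$ takes values in $\GL_n(\Oo)$. If $v\nmid p$, then $R_y[1/p]$ is equidimensional of dimension $d_v$ and generically regular (\cite{BLGGT}, Section 1.3). If $v\mid p$ and $y$ is de Rham with distinct Hodge--Tate weights, the same holds for Kisin's potentially semistable quotient of $R_y$ with the Hodge and inertial types of $y$, and for its potentially crystalline variant when $y$ is potentially crystalline (\cite{Kis}, Theorems 3.3.4 and 3.3.8). These references do not fix the determinant; since $p\nmid n$, the two versions differ by twisting. In each case every point of the generic fibre is a $p$-adic limit of regular points on any given component through it, defined over finite extensions of $E$.

\subsection{Modular representations}
We say that an irreducible $\rho:G_F\to\GL_2(\ov{\bfQ}_p)$ is \emph{modular} if it is the twist, by the character attached to an algebraic Hecke character, of the Galois representation of a cuspform on $\GL_2(\bfA_F)$ of parallel weight $2$. We will need the following known result.

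\begin{thm}\label{known}
Let $s:G_{F^+}\to\GL_2(\ov{\bfQ}_p)$ be irreducible, totally odd and regular geometric. In each of the following cases $s$ is, up to twist, attached to a Hilbert cuspform.
\begin{enumerate}
\item $F^+=\bfQ$ and $p\geq5$.
\item $p\geq7$, $s$ is potentially diagonalizable above $p$, $\ov{s}|_{G_{F^+(\mu_p)}}$ is irreducible, and $\ov{s}$ has a potentially diagonalizable lift attached to a Hilbert cuspform of regular weight.
\end{enumerate}
\end{thm}

Case (1) is Theorem 1.0.4 of \cite{Pan}, which completes work of many authors. Case (2) is Theorem 4.2.1 of \cite{BLGGT} combined with quadratic base change and descent.

\section{A certain residual homomorphism}\label{res}

From now until the end of the proof of Theorem \ref{nobc} we assume that $[F(\mu_p):F]>2$ and that $\rho_0:G_F\to\GL_n(\bfF)$ is upper-triangular with anticyclotomic diagonal characters $\chi_1,\dots,\chi_n$.

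\begin{definition}\label{onesided}
We say that $\rho_0$ is \emph{one-sided} if every finite place $v$ of $F^+$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $v\nmid p$, and $\#\rho_0(I_w)$ is prime to $p$ for all $w\mid v$;
\item[(b)] $v$ splits as $ww^c$, $\#\rho_0(D_{w^c})$ is prime to $p$, and $\rho_0|_{D_w}$ has an upper-triangular lift $\rho_w$ to $\ov{\bfZ}_p$, which is de Rham with distinct Hodge--Tate weights if $v\mid p$.
\end{enumerate}
\end{definition}

For $n=2$ the lift $\rho_w$ always exists (Lemma \ref{n2}).

\subsection{The stabilizer of a pair of lattices}
Fix $\pi\in\Oo$ with $0<e:=\val(\pi)<\infty$ and put $t=\diag(\pi,\pi^2,\dots,\pi^n)$. The group $t^{-1}\GL_n(\Oo)t\cap t\GL_n(\Oo)t^{-1}$ consists of the $g\in\GL_n(\Oo)$ with $g_{ij}\in\pi^{|i-j|}\Oo$. On it each map $g\mapsto g_{ii}\bmod\pi^2$ is a homomorphism. Let $P$ be its subgroup defined by
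$$\langle g_{ii}\rangle\equiv1\pmod{\pi\varpi}\quad(1\leq i\leq n),\qquad\langle\det g\rangle=1 .$$
It is stable under $\theta$, and we put $\mP=P\rtimes\{1,\jmath\}\subset\mG(\Oo)$.

For $g\in P$ let $\pr_+(g)$ and $\pr_-(g)$ be the reductions of $tgt^{-1}$ and $t^{-1}gt$ modulo $\varpi$. The first is upper-triangular, the second is lower-triangular, and they have the same diagonal. Let $\ov{P}$ be the group of all pairs in $\GL_n(\bfF)^2$ with these three properties. Then $(\pr_+,\pr_-):P\to\ov{P}$ is surjective: lift the entries, using Teichm\"uller lifts on the diagonal, and correct the determinant by a scalar in $1+\pi^2\Oo$. Its kernel is the open pro-$p$ subgroup
$$P_0=\{g\in\SL_n(\Oo)\mid g_{ii}\in1+\pi\varpi\Oo,\ g_{ij}\in\pi^{|i-j|}\varpi\Oo\ \ (i\neq j)\}$$
of $\SL_n(\Oo)$. As $\pr_-\circ\theta=\theta\circ\pr_+$, the element $\jmath$ acts on $\ov{P}$ by $(x,x')\mapsto(\theta x',\theta x)$.

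Since the $\chi_i$ are anticyclotomic, $\rho_0(g)$ and $\theta\rho_0^c(g)$ have the same diagonal. Hence the formulas
\begin{equation}\label{rbar}
\ov{r}(g)=(\rho_0(g),\theta\rho_0^c(g))\quad(g\in G_F),\qquad\ov{r}(c)=\jmath
\end{equation}
define a homomorphism $\ov{r}:G\to\mP/P_0$. If $r:G\to\mP$ lifts $\ov{r}$, then $t\,r|_{G_F}\,t^{-1}$ lifts $\rho_0$ and is conjugate self-dual over $E$.

Elements of $P$ are diagonal modulo $\varpi$. So the adjoint action makes $\fg$ a module over $\Delta:=\Gal(L/F^+)$, where $L=F(\chi_1,\dots,\chi_n,\mu_p)$. The order of $\Delta$ is prime to $p$.

Put $P_k=P_0\cap K_k$, so that $P_{e+1}=P_0$. For $k\geq e+1$ the map $1+\varpi^kX\mapsto X$ identifies $P_k/P_{k+1}$ with the $\Delta$-submodule
$$\fa_k=\{X\in\fg\mid X_{ij}=0\text{ whenever }e|i-j|\geq k\}.$$
This module contains all tridiagonal matrices of trace zero. It is therefore generated as a group by the nilpotent matrices of rank one
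\begin{equation}\label{gens}
uE_{ij}\ \ (0<e|i-j|<k),\qquad u(E_{ii}-E_{i,i+1}+E_{i+1,i}-E_{i+1,i+1}),
\end{equation}
with $u\in\bfF^\times$. If $X$ is one of these, let $\tilde X$ be the matrix obtained by replacing $u$ with $[u]$. It is $\GL_n(\Oo)$-conjugate to $E_{12}$, and $1+\varpi^k\tilde X\in P_k$.

\subsection{Local lifts}
Let $S$ be the set of finite places of $F^+$ which divide $p$ or at which $\ov{r}$ is ramified. In case (b) of Definition \ref{onesided} we take $D_v=D_w$.

\begin{lemma}\label{minimal}
Suppose that $v\nmid p$ and that $\#\ov{r}(I_v)$ is prime to $p$. Put $D=D_v/(I_v\cap\ker\ov{r})$. Then $\ov{r}|_{D_v}$ has a lift $y:D\to\mP$, and every such lift belongs to a smooth pair.
\end{lemma}

\begin{proof}
The group $D$ is an extension of $\hat{\bfZ}$ by a finite group of order prime to $p$. So it has $p$-cohomological dimension one, which gives the lift. For the same reason the lifts of $y\bmod\varpi$ which factor through $D$ form a formally smooth closed subscheme of $\Spec R_y$. Its relative dimension is $\dim Z^1(D,\fg)$, which equals $\dim\fg$ because $\dim H^1(D,\fg)=\dim H^0(D,\fg)$.
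\end{proof}

\begin{prop}\label{local}
Let $\rho_0$ be one-sided. For suitable $\Oo$ and $\pi$ there are smooth pairs $(X_v,y_v)$, $v\in S$, with $y_v:D_v\to\mP$ lifting $\ov{r}|_{D_v}$, and an anticyclotomic character $\nu:G_F\to1+\varpi\Oo$, with the following property. If $v\mid p$ and $y\in X_v(\Oo)$, then $y\otimes\nu$ is de Rham with the Hodge--Tate weights of $\rho_w$, and is potentially diagonalizable if $\rho_w$ is diagonal.
\end{prop}

\begin{proof}
Lemma \ref{minimal} deals with the places satisfying (a). For the others put $\nu_w=\langle\det\rho_w\rangle^{1/n}$. Choose a coefficient ring with uniformizer $\varpi_0$ over which these finitely many $\rho_w$ are defined, and then $\Oo$ and $\pi$ with $0<\val(\pi)<\val(\varpi_0)$. The representation $t^{-1}(\rho_w\otimes\nu_w^{-1})t$ takes values in $P$. Its image under $\pr_+$ is $\rho_0|_{D_w}$ and its image under $\pr_-$ is diagonal. On the other hand $\theta\rho_0^c(D_w)$ has order prime to $p$, so it is conjugate to a diagonal group by a lower unipotent matrix. Conjugating by an element of $P$ we therefore obtain a lift $y_v$ of $\ov{r}|_{D_v}$.

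If $v\nmid p$, let $X_v=\Spec R_{y_v}$. If $v\mid p$, let $X_v$ be the twist by $\nu_w^{-1}$ of a geometrically irreducible component of Kisin's space containing $y_v\otimes\nu_w$. When $\rho_w$ is diagonal we use the potentially crystalline space, so that all points of the component are potentially diagonalizable. By Section \ref{locrings} we can enlarge $\Oo$, keeping $\pi$ fixed, and replace $y_v$ by a nearby regular point. If this point is close enough, it still takes values in $P$ and lifts $\ov{r}|_{D_v}$.

The embeddings $F\to\ov{\bfQ}_p$ inducing the chosen places $w\mid p$ form a CM type. So there is an algebraic Hecke character whose $p$-adic character $\lambda$ has the same Hodge--Tate weights as $\det\rho_w$ at each such $w$, and their negatives at $w^c$. Enlarging $\Oo$ again, put $\nu=\langle\lambda/\lambda^c\rangle^{1/2n}$. Then $(\nu/\nu_w)^{2n}$ is de Rham with Hodge--Tate weights zero, so $\nu/\nu_w$ has finite order on $I_w$. This gives the last assertion.
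\end{proof}

\section{Cohomology classes with prescribed local behaviour}

Call a finite Galois extension $\Omega/F^+$ \emph{allowed} if $L\subset\Omega$ and $\Gal(\Omega/L)$ has a filtration by normal subgroups of $\Gal(\Omega/F^+)$ whose graded pieces are subquotients of the $G$-module $\fg\oplus\bfF_p$. A compositum of allowed fields is allowed. So are the fields $L(\mu_{p^m})$, and the extensions of $L$ cut out by a lift of $\ov{r}$ to $\mP/P_k$ or by a cocycle with values in $\fg$.

\begin{lemma}\label{disj}
Let $\Omega$ be allowed and let $A$ be a finite $\Gal(\Omega/F^+)$-module whose composition factors occur in $\fg$. Then $H^0(G,A^*)=0$, and the maps
$$H^1(G,A^*)\to\Hom(G_\Omega,A^*),\qquad H^2(G,A)\to\prod_vH^2(D_v,A)$$
are injective.
\end{lemma}

\begin{proof}
The characters $\psi$ of $G_F$ occurring in $(\fg\oplus\bfF_p)\otimes_{\bfF_p}\ov{\bfF}_p$ satisfy $\psi\psi^c=1$. Those occurring in $\fg^*\otimes_{\bfF_p}\ov{\bfF}_p$ satisfy $\psi\psi^c=\omega^2$, which is non-trivial because $[F(\mu_p):F]>2$. So $A^*$ and $\fg\oplus\bfF_p$ have no common composition factor. In particular $H^0(G,A^*)=0$. If $A$ is simple we also get
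$$H^1(\Gal(\Omega/F^+),A^*)=\Hom_\Delta(\Gal(\Omega/L),A^*)=0,$$
and the left side then vanishes for all $A$ by induction on the length. This gives the first injectivity. By the Chebotarev Density Theorem a locally trivial class in $H^1(G,A^*)$ vanishes on $G_\Omega$, so the second follows from (PT1).
\end{proof}

\begin{prop}\label{double}
Let $A$ be the $\bfF_p[\Delta]$-submodule of $\fg$ generated by an element $X\neq0$. Let $\Omega$ be allowed, let $\sigma\in G_L$, and let $T$ be a finite set of finite places containing those which divide $p$ or ramify in $\Omega$. Let $z\in\bigoplus_{u\in T}H^1(D_u,A)$. Then there are a set $Q$ of two places outside $T$ and a class $h\in H^1(G,A)$, unramified outside $T\cup Q$, such that $h$ restricts to $z$ on $T$ and
$$\phi_v\in\sigma G_\Omega,\qquad h(\phi_v)=0,\qquad h(\tau_v)=X\qquad(v\in Q)$$
for suitable choices of $\phi_v$ and $\tau_v$.
\end{prop}

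Note that $h$ restricts to a homomorphism on $G_L$, so its values here are well defined.

\begin{proof}
We first use a single place and ignore the value of $h$ at Frobenius.

\begin{lemma}\label{single}
There are a place $v\notin T$ with $\phi_v\in\sigma G_\Omega$ and a class $h\in H^1(G,A)$, unramified outside $T\cup\{v\}$, which restricts to $z$ on $T$ and satisfies $h(I_v)=\bfF_pX$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{single}]
Let $H\subset H^1(G,A^*)$ be the finite group of classes unramified outside $T$. Fix an isomorphism $\iota:\mu_p\to\frac1p\bfZ/\bfZ$. For $g\in G_L$ let $\ell_g$ be the functional $f\mapsto\iota(f(g)(X))$ on $H$; it is additive in $g$. Suppose that $\ell_g(f)=0$ for all $g\in G_\Omega$. The submodule $f(G_\Omega)\subset A^*$ then annihilates $X$, hence $A$, and so $f=0$ by Lemma \ref{disj}. It follows that every functional on $H$ has the form $\ell_g$ with $g\in\sigma G_\Omega$. Choose $v\notin T$ with $\phi_v\in\sigma G_\Omega$ and
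$$\ell_{\phi_v}(f)=-\sum_{u\in T}\langle z_u,f\rangle_u\qquad(f\in H).$$
As $v$ splits in $L$, there is a ramified homomorphism $\kappa:D_v\to\bfF_p$. After scaling $\kappa$ we have $\langle\kappa X,f\rangle_v=\ell_{\phi_v}(f)$ for all $f\in H$. Now apply (PT2) to $(z,\kappa X)$, with the zero condition on $T$ and the unramified condition elsewhere.
\end{proof}

We use the lemma repeatedly to construct distinct places $v_1,v_2,\dots$ with $\phi_{v_i}\in\sigma G_\Omega$, and classes $h_1,h_2,\dots$. Each $h_i$ will be unramified outside $T\cup\{v_i\}$, restrict to $z$ on $T$, and satisfy $h_i(I_{v_i})=\bfF_pX$. Writing $\alpha_i=h_i(\phi_{v_i})$, we will also have
\begin{equation}\label{cross}
h_i(\phi_{v_j})=h_j(\phi_{v_i})=-\alpha_i\qquad(i<j).
\end{equation}
Suppose that this has been done for the indices less than $j$. The image of $(h_i)_{i<j}:G_\Omega\to A^{j-1}$ is a $\Delta$-submodule, and the groups $I_{v_i}$ show that it is all of $A^{j-1}$. So there is $\sigma_j\in\sigma G_\Omega$ with $h_i(\sigma_j)=-\alpha_i$ for all $i<j$. Apply Lemma \ref{single} to $\sigma_j$, to the extension of $\Omega$ cut out by $h_1,\dots,h_{j-1}$, and to $T\cup\{v_1,\dots,v_{j-1}\}$. On $T$ prescribe $z$, and at $v_i$ prescribe the unramified homomorphism $\phi_{v_i}\mapsto-\alpha_i$. This produces $v_j$ and $h_j$.

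Since $A$ is finite, $\alpha_i=\alpha_j$ for some $i<j$. By (\ref{cross}) the class $h=\frac12(h_i+h_j)$ and the set $Q=\{v_i,v_j\}$ are as required.
\end{proof}

\section{Deformations of $\rho_0$}

Assume that $\rho_0$ is one-sided, and fix the data of Proposition \ref{local}. We first construct a lift of $\ov{r}$ which may be infinitely ramified. We then approximate it by a finitely ramified one.

\subsection{Definitions}\label{defs}
Put $\Gamma=G_L\cap\ker\ov{r}$, and call a lift of $\ov{r}$ to $\mP/P_k$ \emph{full} if it maps $\Gamma$ onto $P_0/P_k$. The closed commutator subgroup of $P_0$ is open, so it contains some $K_{a_0}$. Since $K_{a_0}$ lies in the Frattini subgroup of $P_0$, any lift of a full homomorphism to $\mP/K_{a_0}$ is again full. Let $p^l$ be the exponent of $P_0/K_{a_0}$ and $U=\epsilon(\Gamma)^{p^l}$, an open subgroup of $\bfZ_p^\times$. Taking commutators and $p^l$-th powers in $\Gamma$ shows that
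\begin{equation}\label{image}
(r',\epsilon)(\Gamma)\supset K_{a_0}/K_k\times U\quad\text{for all full }r':G\to\mP/K_k,\ k\geq a_0 .
\end{equation}

\begin{lemma}\label{laz}
There is $M\geq2$ such that $\varpi^{M-1}H^1(H,\fg_k)=0$ for every $k$ and every subgroup $H$ with $K_{a_0}\times U\subset H\subset\mP\times\bfZ_p^\times$. Here $H$ acts through $\mP$.
\end{lemma}

\begin{proof}
The $\bfQ_p$-Lie algebra of $K_{a_0}$ is semisimple and has no invariants in $\mathfrak{sl}_n(E)$, so its cohomology with these coefficients vanishes in all degrees. By Lazard \cite{Laz} the finitely generated $\Oo$-modules $H^i(K_{a_0},\mathfrak{sl}_n(\Oo))$ are therefore finite. Hence $H^0(K_{a_0},\fg_k)$ and $H^1(K_{a_0},\fg_k)$ have exponents bounded independently of $k$. By inflation and restriction the same is true of $H^1(K_{a_0}\times U,\fg_k)$. Finally, the index of $K_{a_0}\times U$ in $H$ is bounded.
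\end{proof}

Fix such an $M$. Choose a power $p^b$ such that $1+p^b\in U$ and $a:=\val(p^b)\geq\max(M,a_0)$. Fix a diagonal matrix $s^0\in K_a$ with $s^0_1/s^0_2=1+p^b$ and $\val(s^0_i-s^0_j)=a$ for $i\neq j$. It exists because $\#\bfF\geq n$ and $p\nmid n$.

\begin{definition}\label{special}
Let $v\nmid p$ split in $F$ and let $g\in\GL_n(\Oo)$. A homomorphism $y:D_v\to K_a$ is \emph{$g$-special} if
$$y(\phi_v)=gsg^{-1},\qquad y(\tau_v)=g(1+xE_{12})g^{-1},$$
where $x\in\varpi^{a+M}\Oo$ and $s\in K_a$ is diagonal with $s_1/s_2=q_v$ and $\val(s_i-s_j)=a$ for $i\neq j$. It is \emph{special} if it is $g$-special for some $g$.
\end{definition}

Any such $g,s,x$ define a homomorphism, since $s(1+xE_{12})s^{-1}=(1+xE_{12})^{q_v}$. If $k>a$ and $q_v\equiv1+p^b\pmod{\varpi^k}$, then $s$ can be chosen congruent to $s^0$ modulo $\varpi^k$.

\subsection{An infinitely ramified lift}

\begin{prop}\label{inf}
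There are a lift $r_\infty:G\to\mP$ of $\ov{r}$ and finite sets $S\subset T_{e+1}\subset T_{e+2}\subset\cdots$ such that:
\begin{enumerate}
\item $r_\infty\bmod P_k$ is full and unramified outside $T_k$;
\item $(X_v,r_\infty|_{D_v})$ is a smooth pair for $v\in S$;
\item $r_\infty|_{D_v}$ is special for all but finitely many $v\in\bigcup_kT_k$, and belongs to a smooth pair for the remaining ones.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite set of topological generators of $P_0$. For each generator choose a new place $v\notin S$ with $D_v\subset\Gamma$, and let $y_v$ be the unramified homomorphism sending $\phi_v$ to that generator. By Lemma \ref{minimal} it belongs to a smooth pair. Let $T_{e+1}$ consist of $S$ and these places, and put $r_{e+1}=\ov{r}$.

Suppose that we have $r_k:G\to\mP/P_k$, unramified outside $T_k$, and lifts $y_v:D_v\to\mP$ of $r_k|_{D_v}$ for $v\in T_k$. We will construct the same data at level $k+1$, with $r_{k+1}$ lifting $r_k$ and with the old $y_v$ changed only by $P_k$-conjugation. Since conjugates of generators of a pro-$p$ group still generate it, all the $r_k$ will be full.

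The homomorphism $r_k$ lifts to $\mP/P_{k+1}$ locally at every place. By Lemma \ref{disj} it has a global lift $r'$. Let $T\supset T_k$ be a finite set outside which $r'$ is unramified, and choose unramified lifts $y_v$ of $r_k|_{D_v}$ for $v\in T\setminus T_k$. The differences between the $y_v \bmod P_{k+1}$ and $r'$ define
$$z\in\bigoplus_{v\in T}H^1(D_v,\fa_k).$$
Let $A_X\subset\fa_k$ be the submodule generated by a matrix $X$ from the list (\ref{gens}). The map $\bigoplus_XA_X\to\fa_k$ is a surjection of $\bfF_p[\Delta]$-modules, so it splits. Thus $z=\sum_Xz_X$, where $z_X$ has coefficients in $A_X$.

We take the $X$ one at a time. Write $\tilde X=gE_{12}g^{-1}$ with $g\in\GL_n(\Oo)$. Let $\Omega$ be the extension of $L(\mu_{p^m})$ cut out by $r'$, with $m$ large in terms of $k$. If $k<a+M$, put $\sigma=1$. If $k\geq a+M$, use (\ref{image}) to choose $\sigma\in\Gamma$ with
$$r'(\sigma)=gs^0g^{-1},\qquad\epsilon(\sigma)=1+p^b.$$
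Apply Proposition \ref{double} to $z_X$, and replace $r'$ by its product with a cocycle representing $h$. Add $Q$ to $T$, and extend the remaining $z_{X'}$ by zero on $Q$. At $v\in Q$ the new homomorphism sends $\phi_v$ to the former $r'(\sigma)$ and $\tau_v$ to $1+\varpi^k\tilde X$, and the later corrections do not change it there.

We must lift this local homomorphism to $\mP$. If $k\geq a+M$, it has a $g$-special lift $y_v$ with $x=\varpi^k$. If $k<a+M$, we put
$$y_v(\phi_v)=g\diag(q_v^{1/2},q_v^{-1/2},1,\dots,1)g^{-1},\qquad y_v(\tau_v)=1+\varpi^k\tilde X,$$
using the square root close to $1$. The first matrix lies in $P_{k+1}$ because $m$ is large. The only composition factor common to $y_v$ and $y_v\otimes\epsilon$ over $E$ is the character $\phi_v\mapsto q_v^{1/2}$, and this is not a quotient of $y_v$. So $\Hom_{D_v}(y_v,y_v\otimes\epsilon)=0$. By local duality and the Euler characteristic formula, $(\Spec R_{y_v},y_v)$ is a smooth pair.

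When all $X$ have been used, call the result $r_{k+1}$, and let $T_{k+1}$ be the union of $T_k$ and the sets $Q$. At each place of the original set $T$ the homomorphism $r_{k+1}$ is $P_k$-conjugate to $y_v\bmod P_{k+1}$. In particular it is unramified outside $T_{k+1}$. This completes the induction. The successive conjugations converge, so $r_\infty=\varprojlim r_k$ restricts at each $v\in\bigcup_k T_k$ to a $P_0$-conjugate of the lift first chosen there.
\end{proof}

\subsection{A finitely ramified lift}
Regard $\fg_M$ as a $G$-module through $r_\infty$. The following notion is modelled on the local conditions of \cite{FKP1}.

\begin{definition}\label{cond}
Let $N\geq2M$. A \emph{condition of level $N$} at a finite place $v$ consists of a set $Y_v$ of homomorphisms $D_v\to\mP$, all congruent to $r_\infty$ modulo $\varpi^M$, and a free $\Oo/\varpi^M$-submodule $Z_v\subset Z^1(D_v,\fg_M)$ of rank $d_v$ containing the coboundaries, such that:
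\begin{enumerate}
\item some element of $Y_v$ is congruent to $r_\infty|_{D_v}$ modulo $\varpi^N$;
\item for $y\in Y_v$, $z\in Z_v$ and $k\geq N-M$ there is $y'\in Y_v$ with
$$y'\equiv(1+\varpi^kz)y\pmod{\varpi^{k+M}}.$$
\end{enumerate}
\end{definition}

\begin{lemma}\label{cond1}
If $(X,r_\infty|_{D_v})$ is a smooth pair, then for all large $N$ there is a condition of level $N$ at $v$ with $Y_v\subset X(\Oo)$.
\end{lemma}

\begin{proof}
Write $y_0=r_\infty|_{D_v}$. All lifts of $y_0\bmod\varpi$ factor through a topologically finitely generated quotient of $D_v$; let $\gamma_1,\dots,\gamma_m$ generate it. The map $y\mapsto(y(\gamma_i)y_0(\gamma_i)^{-1}-1)_i$ identifies a neighbourhood of $y_0$ in $X(\Oo)$ with a $d_v$-dimensional analytic submanifold of $M_n(E)^m$. Its tangent space at $0$ is a space of $\mathfrak{sl}_n(E)$-valued cocycles containing the coboundaries. Let $Z$ be the lattice of integral cocycles in it, and write $M_n(\Oo)^m=Z\oplus Z'$. Near $0$ the submanifold is the graph of an analytic map $f$ from $Z$ to $Z'$ with derivative zero at $0$. So there is $N_0\geq M$ such that
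$$|f(x)-f(x')|\leq|\varpi^M|\,|x-x'|\qquad(x,x'\in\varpi^{N_0}Z).$$
Let $Y_v$ be the graph over $\varpi^{N_0}Z$ and $Z_v=Z/\varpi^MZ$. If $N\geq N_0+M$, property (2) is obtained by replacing $x$ with $x+\varpi^kz$.
\end{proof}

The next lemma is uniform in $v$, which is the purpose of Definition \ref{special}. For $g\in\GL_n(\Oo)$ put $X_g=gE_{12}g^{-1}$ and $H_g=g(E_{11}-E_{22})g^{-1}$.

\begin{lemma}\label{cond2}
Let $N\geq a+2M$, and suppose that $r_\infty|_{D_v}$ is congruent modulo $\varpi^N$ to a $g$-special homomorphism. Then there is a condition of level $N$ at $v$ with
$$Z_v=\{z\in\Hom(D_v,\fg_M)\mid z(\tau_v)\in\Oo X_g,\ \tr(z(\phi_v)H_g)=0\}.$$
\end{lemma}

\begin{proof}
As $a\geq M$, the group $D_v$ acts trivially on $\fg_M$, and $q_v-1$ annihilates $\fg_M$. So $Z_v$ is free of rank $1+(n^2-2)=d_v$. Let $Y_v$ consist of the $g'$-special homomorphisms with $g'\equiv g\pmod{\varpi^M}$.

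To check (2) we may conjugate so that $y$ is given by $g'=1$, $s$ and $x$. Note that $k\geq a+M$. Lift $z(\phi_v)$ to a matrix $C\in\mathfrak{sl}_n(\Oo)$ with $C_{11}=C_{22}$, and write $z(\tau_v)=uE_{12}$. Put $x'=x+\varpi^ku$. Let $s'$ be the matrix $\diag(s_i(1+\varpi^kC_{ii}))$, multiplied by the scalar in $1+\varpi^{2k}\Oo$ which makes its determinant $1$. Let $W$ have zero diagonal and
$$W_{ij}=\varpi^kC_{ij}/(s'_j-s'_i)\in\varpi^{k-a}\Oo\subset\varpi^M\Oo\qquad(i\neq j).$$
Modulo $\varpi^{k+M}$ we then have
\begin{align*}
(1+W)s'(1+W)^{-1}&=s'+(Ws'-s'W)(1+W)^{-1}\equiv s+\varpi^kC,\\
(1+W)x'E_{12}(1+W)^{-1}&\equiv x'E_{12},
\end{align*}
the second congruence because $\val(x')\geq a+M$. So $1+W$, $s'$ and $x'$ define the required $y'$.
\end{proof}

\begin{thm}\label{fin}
There is a finitely ramified lift $r:G\to\mP$ of $\ov{r}$ such that $r(G_F)\supset P_0$ and $r|_{D_v}\in X_v(\Oo)$ for all $v\in S$.
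\end{thm}

\begin{proof}
By Proposition \ref{inf} and the last two lemmas we can fix $N\geq a+2M$ such that there is a condition of level $N$ at every $v\in T_N$, with $Y_v\subset X_v(\Oo)$ for $v\in S$. Suppose that conditions of level $N$ are given at all places of a finite set $T\supset T_N$. For $v\notin T$ let $Z_v$ be the module of unramified cocycles. The images of the $Z_v$ in cohomology define Selmer groups $\Sel_T\subset H^1(G,\fg_M)$ and $\Sel_T^*\subset H^1(G,\fg_M^*)$. We need two lemmas.

\begin{lemma}\label{bal}
If $\varpi^{M-1}\Sel_T^*\neq0$, then $\varpi^{M-1}\Sel_T\neq0$.
\end{lemma}

\begin{lemma}\label{kill}
If $\varpi^{M-1}\Sel_T^*\neq0$, then there is a condition of level $N$ at some $v\notin T$ such that $\Sel_{T\cup\{v\}}\subsetneq\Sel_T$.
\end{lemma}

Let us deduce the theorem. Selmer groups are finite, so by Lemma \ref{kill} we may assume that $\varpi^{M-1}\Sel_T^*=0$. Since $H^0(G,\fg^*)=0$, the map $H^1(G,\fg_{M-1}^*)\to H^1(G,\fg_M^*)$ is an isomorphism onto the $\varpi^{M-1}$-torsion. Hence all of $\Sel_T^*$ comes from $H^1(G,\fg_{M-1}^*)$.

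For $m\geq N$ we construct homomorphisms $r^{(m)}:G\to\mP/K_m$ which are unramified outside $T$, and which at each $v\in T$ are reductions of elements of $Y_v$. We start with $r^{(N)}=r_\infty\bmod\varpi^N$, and we will have $r^{(m+1)}\equiv r^{(m)}\pmod{\varpi^{m+1-M}}$.

Given $r^{(m)}$, choose lifts $y_v:D_v\to\mP$ of its local restrictions, in $Y_v$ for $v\in T$ and unramified otherwise. Put $k=m+1-M\geq M$, so that $K_k/K_{m+1}=\fg_M$. By Lemma \ref{disj}, $r^{(m)}\bmod\varpi^k$ has a lift $r':G\to\mP/K_{m+1}$. Write
$$y_v\equiv(1+\varpi^k\eta_v)r'\pmod{\varpi^{m+1}},\qquad r^{(m)}\equiv(1+\varpi^k\eta)r'\pmod{\varpi^m},$$
with $\eta_v\in Z^1(D_v,\fg_M)$ and $\eta\in Z^1(G,\fg_{M-1})$. Almost all $\eta_v$ are unramified, and each $\eta_v$ reduces to $\eta|_{D_v}$. Because $\Sel_T^*$ comes from $H^1(G,\fg^*_{M-1})$, global reciprocity shows that $(\eta_v)_v$ is orthogonal to $\Sel_T^*$. By (PT2) there is $h\in Z^1(G,\fg_M)$ with $h|_{D_v}-\eta_v\in Z_v$ for all $v$. Put $r^{(m+1)}=(1+\varpi^kh)r'$. On $D_v$ it equals $(1+\varpi^k(h-\eta_v))y_v$, so it has the required properties by Definition \ref{cond}(2).

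The $r^{(m)}$ converge to a homomorphism $r:G\to\mP$ which is unramified outside $T$. It is congruent to $r_\infty$ modulo $\varpi^{a_0}$, so it lifts $\ov{r}$ and maps $\Gamma$ onto $P_0$. For $v\in S$ its restriction lies in the closed set $X_v(\Oo)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bal}]
For $i\in\{M-1,M\}$ let $\mathcal Z_i\subset Z^1(G,\fg_i)$ be the module of cocycles which lie locally in the images of the $Z_v$. Let $\mathcal S_i^*\subset H^1(G,\fg_i^*)$ be the corresponding dual Selmer group. In (PT3) a place $v\in T$ contributes $\#(\Oo/\varpi^i)^{d_v-(n^2-1)}$, and the other finite places contribute $1$. A complex conjugation is sent by $r_\infty$ to an element $B\jmath$ of order two, so $B$ is symmetric. Its invariants in $\fg_i$ form the orthogonal Lie algebra of $B$, which is free of rank $n(n-1)/2$. So the infinite places cancel the places above $p$, and (PT3) becomes
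$$\#\mathcal Z_i=\#\fg_i\cdot\#\mathcal S_i^*.$$
The $Z_v$ are free, so multiplication by $\varpi$ identifies $\mathcal Z_{M-1}$ with $\mathcal Z_M[\varpi^{M-1}]$. The local conditions for $\fg_{M-1}$ are the images of those for $\fg_M$, and $H^0(G,\fg^*)=0$, so $\mathcal S^*_{M-1}=\mathcal S^*_M[\varpi^{M-1}]$. Dividing the two formulas gives
$$\dim_{\bfF}\varpi^{M-1}\mathcal Z_M=\dim_\bfF\fg+\dim_\bfF\varpi^{M-1}\Sel_T^*>\dim_\bfF\fg .$$
The module of coboundaries is generated by $\dim_\bfF\fg$ elements, so it cannot contain $\varpi^{M-1}\mathcal Z_M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kill}]
Identify $\fg_M^*$ with $\fg_M(1)$ using the trace form. By Lemma \ref{bal} there are $f\in\Sel_T^*$ and $\xi\in\Sel_T$ which are not annihilated by $\varpi^{M-1}$. Let $\Omega$ be the extension of $L(\mu_{p^N})$ cut out by $r_\infty\bmod\varpi^N$. The reduction $\ov{f}\in H^1(G,\fg(1))$ is non-zero, so $\ov{f}(G_\Omega)$ contains an element $V^*\neq0$ by Lemma \ref{disj}. By (\ref{image}) and Lemma \ref{laz}, $\xi$ is not inflated from the image of $(r_\infty,\epsilon)$. So $\xi(G_\Omega)$ contains a non-zero element $\varpi^iV$, with $\ov{V}\neq0$ in $\fg$.

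The adjoint representation of $\GL_n$ on $\mathfrak{sl}_n$ is irreducible, as $p\nmid n$. Therefore $\det(g)^3\tr(\ov{V}H_g)\tr(V^*X_g)$ is a non-zero polynomial of degree $3n$ in the entries of $g$. As $\#\bfF>3n$, it is non-zero at the reduction of some $g\in\GL_n(\Oo)$. By (\ref{image}) there is $\sigma\in\Gamma$ with $r_\infty(\sigma)\equiv gs^0g^{-1}\pmod{\varpi^N}$ and $\epsilon(\sigma)=1+p^b$. On the coset $\sigma G_\Omega$ the functions
$$\gamma\mapsto\tr(\xi(\gamma)H_g),\qquad\gamma\mapsto\tr(\ov{f}(\gamma)X_g)$$
are translates of non-zero homomorphisms to $p$-groups. Each vanishes on at most $1/p$ of the coset, and $2/p<1$. So there is $v\notin T$ with $\phi_v\in\sigma G_\Omega$ at which neither vanishes. Lemma \ref{cond2} gives a condition of level $N$ at $v$, and $\xi$ does not satisfy it.

Now let $\xi'\in\Sel_{T\cup\{v\}}$ and write $\xi'(\tau_v)=uX_g$. The $\Oo/\varpi^M$-valued local pairings of $\xi'$ and $f$ vanish away from $v$, hence also at $v$. As $f$ is unramified at $v$, the pairing there is a unit times $u\tr(f(\phi_v)X_g)$. The trace is a unit, so $u=0$. Thus $\xi'\in\Sel_T$.
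\end{proof}

\subsection{Geometric lifts}
We restate the standing assumptions in the following theorem.

\begin{thm}\label{nobc}
Let $F$ be a CM field with $[F(\mu_p):F]>2$, and let $p\nmid2n$. Let $\rho_0:G_F\to\GL_n(\ov{\bfF}_p)$ be upper-triangular and one-sided, with anticyclotomic diagonal characters. Then $\rho_0$ has a regular geometric lift $\rho:G_F\to\GL_n(\ov{\bfZ}_p)$ such that $\rho^c\cong\rho^\vee$ over $\ov{\bfQ}_p$ and the Zariski closure of the image of $\rho$ contains $\SL_n$. At the places $w\mid p$ of Definition \textup{\ref{onesided}} it has the Hodge--Tate weights of $\rho_w$, and it is potentially diagonalizable there if $\rho_w$ is diagonal.
\end{thm}

\begin{proof}
Take $r$ from Theorem \ref{fin} and put $\rho=(t\,r|_{G_F}\,t^{-1})\otimes\nu$. It lifts $\rho_0$ by (\ref{rbar}), and it is conjugate self-dual because $\nu$ is anticyclotomic. Proposition \ref{local} gives the assertions at $w$, and self-duality shows that $\rho$ is also de Rham with distinct weights at $w^c$. The image of $\rho$ contains the commutator subgroup of $tP_0t^{-1}$, which is Zariski dense in $\SL_n$.
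\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\chi_1$ has a lift of finite order, we may twist so that $\chi_1=1$. The character $\chi_i\chi_i^c$ is the restriction to $G_F$ of the composite of $\chi_i$ with the transfer $G_{F^+}^{\mathrm{ab}}\to G_F^{\mathrm{ab}}$. This composite is trivial on complex conjugations. So $F_1$ is a CM field, abelian over $F$ of degree prime to $p$, and over $F_1$ all the $\chi_i$ are anticyclotomic.

Let $F_2$ be the Galois closure of $F_1(\rho_0,\mu_p)$ over $F^+$. Let $S'$ be the set of finite places of $F^+$ which divide $p$ or ramify in $F_2$. By Lemma 4.1.2 of \cite{CHT} there is a solvable totally real Galois extension $F_3/F^+$, linearly disjoint from $F_2$, with the same completions as $F_2$ above $S'$. Put $F'=F_1F_3$. Then $\rho_0(G_{F'})=\rho_0(G_{F_1})$, which gives (1), and $[F'(\mu_p):F']>2$. The places of $(F')^+$ above $S'$ split in $F'$, and $\rho_0$ is trivial on their decomposition groups. So $\rho_0|_{G_{F'}}$ is one-sided, with
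$$\rho_w=\diag(\langle\epsilon\rangle^{n-1},\dots,\langle\epsilon\rangle,1).$$
Now apply Theorem \ref{nobc}.
\end{proof}

\subsection{Modularity theorems}
In the rest of the paper $n=2$.

\begin{lemma}\label{n2}
For every finite place $w$ of $F$, the representation $\rho_0|_{D_w}$ has an upper-triangular lift, which for $w\mid p$ is de Rham with the Hodge--Tate weights of $\epsilon\oplus1$.
\end{lemma}

\begin{proof}
Put $\chi=(\chi_1/\chi_2)|_{D_w}$ and $\psi=\epsilon\,[\chi\omega^{-1}]$. The map $H^1(D_w,\Oo(\psi))\to H^1(D_w,\bfF(\chi))$ is surjective. For $\chi\neq\omega$ this holds because $H^2(D_w,\Oo(\psi))=0$, and for $\chi=\omega$ it follows from Kummer theory. If $w\mid p$, every extension of $1$ by $\psi$ is potentially semistable.
\end{proof}

\begin{lemma}\label{desc}
Let $\rho$ be constructed as in Theorem \ref{nobc} from local lifts $\rho_w$ with the Hodge--Tate weights of $\epsilon\oplus1$. Then there is an algebraic character $\kappa$ of $G_F$ such that $\rho\otimes\kappa^{-1}$ extends to a totally odd regular geometric representation $s$ of $G_{F^+}$. If $\chi_1\neq\chi_2$, then $\ov{s}$ is induced from a character of $G_F$.
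\end{lemma}

\begin{proof}
Choose an algebraic character $\kappa_0$ with the weights of $\epsilon$ at the places $w\mid p$ of Definition \ref{onesided} and with weights zero at the places $w^c$. Then $\det\rho\cdot\kappa_0^c/\kappa_0$ is anticyclotomic of finite order. It defines a dihedral projective representation of $G_{F^+}$. Lifting this by Tate's theorem (\cite{Ser}, Section 6) writes the character as $\kappa_1/\kappa_1^c$ with $\kappa_1$ of finite order. Put $\kappa=\kappa_0\kappa_1$. As $\rho^c\cong\rho\otimes(\det\rho)^{-1}$, the irreducible representation $\rho\otimes\kappa^{-1}$ is isomorphic to its conjugate. So it extends to a representation $s$ of $G_{F^+}$, which is regular geometric.

Work in the basis in which $r$ takes values in $\mP$. For a complex conjugation $c'$ we have $r(c')=B\jmath$ with $B$ symmetric. Up to scalars, $\theta$ is conjugation by $J=\bsmat0&1\\-1&0\esmat$. By Schur's lemma $s(c')$ is a multiple of $BJ$, which has trace zero. So $s$ is odd at $c'$. Moreover $BJ$ is antidiagonal modulo $\varpi$, while $\ov{s}|_{G_F}$ is diagonal. This gives the last assertion.
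\end{proof}

\begin{proof}[Proof of Theorem \ref{iq}]
We have $[F(\mu_p):F]=p-1>2$, and $\rho_0$ is one-sided by Lemma \ref{n2}. Let $\rho$ and $s$ be as in Lemma \ref{desc}. By Theorem \ref{known}(1), $s$ is attached up to twist to a newform, whose weight is $2$. Its base change to $F$ is cuspidal because $\rho$ is irreducible. Hence $\rho$ is modular.
\end{proof}

For characters which are not anticyclotomic we obtain the following.

\begin{thm}\label{mod2}
In Theorem \ref{main} suppose that $n=2$, $p\geq7$, $F_1\cap\bfQ(\mu_p)=\bfQ$, and that $\chi_1/\chi_2$ is non-trivial on $G_{F_1(\mu_p)}$. Then $F'$ and $\rho$ can be chosen so that $\rho$ is modular.
\end{thm}

\begin{proof}
The field $F'$ constructed in the proof of Theorem \ref{main} inherits the two conditions on $F_1$, and the $\rho_w$ used there are diagonal. So the representation $s$ of Lemma \ref{desc} is potentially diagonalizable above $p$. Its reduction is induced from a character $\ov{\psi}$ of $G_{F'}$ with $\ov{\psi}/\ov{\psi}^c=\chi_1/\chi_2$. The two conditions imply that $F'\not\subset(F')^+(\mu_p)$ and that $\ov{s}$ is irreducible over $(F')^+(\mu_p)$. Lift $\ov{\psi}$ to an algebraic character whose infinity type is a CM type. Its theta series provides a potentially diagonalizable modular lift of $\ov{s}$. We conclude by Theorem \ref{known}(2) and base change to $F'$.
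\end{proof}

\subsection{Representations with no conjugate self-dual deformation}
Let $F$ be imaginary quadratic and let $\rho_0$ be of the form (\ref{rho0}), with $\chi_0$ anticyclotomic. Let $\fq\nmid p$ be a split prime of norm $q$ at which $\chi_0$ is locally trivial. The upper right entries of $\rho_0$ and $\rho_0^c$ restrict to homomorphisms $\beta_\fq,\beta'_\fq:D_\fq\to\ov{\bfF}_p$. We call $\fq$ \emph{two-sided} if these are both ramified and are linearly independent. This forces $q\equiv1\pmod p$.

\begin{prop}\label{dist}
If $\rho_0$ has a lift $\rho:G_F\to\GL_2(\Oo)$ such that $\rho^c$ is isomorphic over $E$ to a twist of $\rho$, then $\val(q-1)$ takes the same value at all two-sided primes.
\end{prop}

\begin{proof}
We may assume that a two-sided prime exists. The representation $\rho$ stabilizes a lattice $\Lambda$ with reduction $\rho_0$, and a lattice $\Lambda'$ whose reduction is a twist of $\rho_0^c$. They are not homothetic, since their reductions differ at a two-sided prime. After scaling we have $\Lambda=\Oo e_1\oplus\Oo e_2$ and $\Lambda'=\Oo e_1\oplus\Oo\varpi^me_2$ with $m\geq1$. Adjoin a square root $\delta$ of $\varpi^m$. In the basis $e_1,\delta e_2$ we get
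$$\rho=\bmat A&\delta B\\ \delta C&D\emat$$
with integral functions $A,B,C,D$. We will show that $\val(q-1)=\val(\delta)$ for every two-sided $\fq$.

Restrict to $D_\fq$. There $A$ and $D$ reduce to $1$, while $B$ and $C$ reduce to non-zero multiples of $\beta_\fq$ and $\beta'_\fq$. The image is a pro-$p$ group, so $\Phi=\rho(\phi_\fq)$ and $\Theta=\rho(\tau_\fq)$ satisfy $\Phi\Theta=\Theta^q\Phi$. The linear independence of $\beta_\fq$ and $\beta'_\fq$ gives
\begin{equation}\label{comm}
\val\big((\Phi\Theta-\Theta\Phi)_{11}\big)=\val(\Phi_{12}\Theta_{21}-\Theta_{12}\Phi_{21})=2\val(\delta).
\end{equation}
In particular $\Theta^q\neq\Theta$. The eigenvalues of $\Theta$ are permuted by the $q$-th power map and reduce to $1$. So they are $p$-power roots of unity of order dividing $q^2-1$, and hence of order dividing $q-1$. Therefore $\Theta$ is not semisimple. Write $\Theta=\zeta(1+Y)$ with $Y$ nilpotent and $\zeta^{q-1}=1$. Then
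$$\Phi\Theta-\Theta\Phi=(\Theta^q-\Theta)\Phi=\zeta(q-1)Y\Phi .$$
Since $\beta_\fq$ and $\beta'_\fq$ are ramified, $Y_{12}$ and $Y_{21}$ have valuation $\val(\delta)$. So does $Y_{11}$, because $Y_{11}^2=-Y_{12}Y_{21}$. Hence $(Y\Phi)_{11}=Y_{11}\Phi_{11}+Y_{12}\Phi_{21}$ has valuation $\val(\delta)$. Comparison with (\ref{comm}) gives $\val(q-1)=\val(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
The field $F(\chi_0,\mu_p)$ is Galois over $\bfQ$ of degree prime to $p$. So there are rational primes $q_1,q_2$ which split completely in it, with $q_1\not\equiv1$ and $q_2\equiv1\pmod{p^2}$. For any finite set $\Sigma$ of primes of $F$ the map
$$H^1(G_F,\bfF(\chi_0^{-1}))\to\bigoplus_{\fq\in\Sigma}H^1(D_\fq,\bfF(\chi_0^{-1}))$$
is surjective. Indeed, its cokernel is detected by classes in $H^1(G_F,\bfF(\chi_0\omega))$ which are locally trivial outside $\Sigma$. Such a class vanishes over $F(\chi_0,\mu_p)$ by the Chebotarev Density Theorem, so it is zero.

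The space $\Hom(G_{\bfQ_{q_i}},\bfF)$ is two-dimensional and has a basis consisting of two ramified homomorphisms. Choose a global class which is trivial above $p$ and, for $i=1,2$, restricts to such a basis at the two primes above $q_i$. For the corresponding $\rho_0$ the primes above $q_1$ and $q_2$ are two-sided, and Proposition \ref{dist} applies.
\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[AKT23]{AKT} P.~B. Allen, C. Khare, and J.~A. Thorne, \emph{Modularity of $\GL_2(\bfF_p)$-representations over CM fields}, Camb. J. Math. \textbf{11} (2023); arXiv:1910.12986.

\bibitem[BLGGT14]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty, and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

\bibitem[BC09]{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BK09]{BK1} T. Berger and K. Klosin, \emph{A deformation problem for Galois representations over imaginary quadratic fields}, J. Inst. Math. Jussieu \textbf{8} (2009); arXiv:0801.0091.

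\bibitem[BK15]{BK2} T. Berger and K. Klosin, \emph{On lifting and modularity of reducible residual Galois representations over imaginary quadratic fields}, Int. Math. Res. Not. (2015); arXiv:1606.06535.

\bibitem[CN23]{CN} A. Caraiani and J. Newton, \emph{On the modularity of elliptic curves over imaginary quadratic fields}, arXiv:2301.10509.

\bibitem[CHT08]{CHT} L. Clozel, M. Harris, and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[FKP21]{FKP1} N. Fakhruddin, C. Khare, and S. Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. \textbf{170} (2021).

\bibitem[FKP22]{FKP2} N. Fakhruddin, C. Khare, and S. Patrikis, \emph{Lifting and automorphy of reducible mod $p$ Galois representations over global fields}, Invent. Math. \textbf{228} (2022); arXiv:2008.12593.

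\bibitem[HR08]{HR} S. Hamblen and R. Ramakrishna, \emph{Deformations of certain reducible Galois representations, II}, Amer. J. Math. \textbf{130} (2008).

\bibitem[KLR05]{KLR} C. Khare, M. Larsen, and R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005).

\bibitem[KR15]{KR} C. Khare and R. Ramakrishna, \emph{Lifting torsion Galois representations}, Forum Math. Sigma \textbf{3} (2015).

\bibitem[Kis08]{Kis} M. Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Laz65]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt, and K. Wingberg, \emph{Cohomology of number fields}, second ed., Springer, 2008.

\bibitem[Ope26]{OA} OpenAI, \emph{Modularity of elliptic curves over imaginary quadratic fields}, preprint (2026), \texttt{github.com/openai/math}.

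\bibitem[Pan22]{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. \textbf{35} (2022).

\bibitem[Qia23]{Qian} L. Qian, \emph{Potential automorphy for $\GL_n$}, Invent. Math. \textbf{231} (2023).

\bibitem[Ram02]{Ram} R. Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. \textbf{156} (2002).

\bibitem[Rib76]{Rib} K.~A. Ribet, \emph{A modular construction of unramified $p$-extensions of $\bfQ(\mu_p)$}, Invent. Math. \textbf{34} (1976).

\bibitem[Ser77]{Ser} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977.

\end{thebibliography}

\end{document}
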